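\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\hd}{\dim_\textup{H}}
\newcommand{\bd}{\dim_\textup{B}}
\newcommand{\ubd}{\overline{\dim}_\textup{B}}
\newcommand{\lbd}{\underline{\dim}_\textup{B}}
\DeclareMathOperator{\gap}{gap}

\title[Box dimensions of invariant sets: formula and classification]{A variational formula and a classification for the box dimensions of $(\times \m,\times \n)$-invariant sets}
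\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider compact sets invariant under $(x,y)\mapsto(\m x \bmod 1,\ \n y \bmod 1)$, where $\n>\m\geq2$, and their analogues in higher dimensions. Fraser and Jurga computed the box dimension when the underlying subshift is sofic or a suitable coded subshift, and Jurga showed that it need not exist. We prove variational bounds for the box dimensions which hold for all subshifts. They agree in the cases just mentioned, and whenever words which can be joined at all can be joined with a sublinear gap. The resulting formula can fail for linear gaps with arbitrarily small constant. We then determine exactly which entropies, Hausdorff dimensions and covering numbers, up to subexponential factors, can occur together. Every possibility occurs for a mixing coded subshift with linear gaps, and we identify those which occur for minimal subshifts. In particular, we find all attainable triples of Hausdorff, lower box and upper box dimension, and show that the invariant measures of a mixing subshift do not determine its box dimensions.
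\end{abstract}

\maketitle

\section{Introduction}

Fix integers $\n>\m\geq 2$. This paper concerns the compact subsets of the torus which are mapped into themselves by
\[
T(x,y)=(\m x \bmod 1,\ \n y \bmod 1).
\]
The best known are the carpets of Bedford and McMullen \cite{bedford,mcmullen}. Kenyon and Peres \cite{kp-measures} expressed the Hausdorff dimension of every such set through a variational principle. The box dimensions are known only for special classes, and Fraser and Jurga \cite{fj} described the general case as an open programme. We give a variational formula which covers those classes, and a complete description of what can happen for an arbitrary invariant set.

The arguments are not specific to the plane, so let $d\geq2$ and let $2\leq \m_1\leq\dots\leq \m_d$ be integers. The \emph{planar case} is $d=2$ with $\m=\m_1<\m_2=\n$. Put
\[
a_i=\frac1{\log \m_i},\qquad a_{d+1}=0,\qquad w_i=a_i-a_{i+1}\qquad(1\leq i\leq d).
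\]
Let $\Delta=\prod_{j=1}^d\{0,\dots,\m_j-1\}$. For $\omega\in\Delta^\N$ let $\omega_{x,j}$ be the $j$th coordinate of its $x$th letter, and set
\[
\Pi(\omega)=\Big(\sum_{x\geq1}\omega_{x,j}\,\m_j^{-x}\Big)_{j=1}^d .
\]
A \emph{subshift} is a non-empty compact set $\Sigma\subseteq\Delta^\N$ with $\sigma(\Sigma)\subseteq\Sigma$, where $\sigma$ is the left shift. Modulo $1$, the sets $\Pi(\Sigma)$ are exactly the non-empty compact $(\times\m_1,\dots,\times\m_d)$-invariant sets. We write $\Sigma_n$ for the words of length $n$ occurring in $\Sigma$, and $\Sigma^*=\bigcup_{n\geq0}\Sigma_n$. The map $\pi_i$ keeps the first $i$ coordinates of each letter, and $h(\cdot)$ denotes the entropy of a subshift or of an invariant measure.

A subshift is \emph{transitive} if for all $u,u'\in\Sigma^*$ there is a word $v$ with $uvu'\in\Sigma^*$. It is \emph{mixing} if there are such $v$ of every sufficiently large length, the threshold depending on $u$ and $u'$, and \emph{minimal} if every orbit is dense. It is \emph{sofic} if it consists of the labels of the infinite paths in a finite labelled graph, and \emph{coded} if $\Sigma^*$ consists of the subwords of concatenations of words from a fixed set of \emph{generators}.

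Let $N_\delta(E)$ be the least number of sets of diameter $\delta$ which cover $E$. Then $\lbd E$ and $\ubd E$ are the lower and upper limits of $t^{-1}\log N_{e^{-t}}(E)$ as $t\to\infty$. The theorem of Kenyon and Peres \cite[Theorem 1.1 and Lemma 4.3]{kp-measures} states that, for every subshift,
\begin{equation}\label{kp}
\hd\Pi(\Sigma)=\max_\mu\sum_{i=1}^d w_i\,h(\pi_i\mu),
\end{equation}
where $\mu$ ranges over the invariant probability measures on $\Sigma$. The natural upper bound for the box dimensions is
\[
D(\Sigma)=\sum_{i=1}^d w_i\,h(\pi_i\Sigma).
\]
It is attained by planar mixing sofic subshifts \cite{kp}. Our starting point is the following extension of that fact.

\begin{thm}[Theorems 1.2 and 1.4, \cite{fj}]\label{fj}
Consider the planar case.
\begin{enumerate}[(a)]
\item If $\Sigma$ is sofic and is presented by a graph with irreducible components $G_1,\dots,G_k$, then $\bd\Pi(\Sigma)$ is the maximum of $w_2h(\Sigma_{G_i})+w_1h(\pi_1\Sigma_{G_j})$ over the pairs for which $G_j$ can be reached from $G_i$. Here $\Sigma_{G_i}$ is the subshift presented by $G_i$.
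\item If $\Sigma$ is coded, and the concatenations of generators and their projections have upper exponential growth rates $h(\Sigma)$ and $h(\pi_1\Sigma)$, then $\bd\Pi(\Sigma)=D(\Sigma)$.
\end{enumerate}
\end{thm}

Since then, Z.~Feng \cite[Proposition 3.3]{feng} has proved $\bd\Pi(\Sigma)=D(\Sigma)$ for all $d$ under weak specification, meaning that the word $v$ in the definition of transitivity can be taken of bounded length. Qiu and Wang \cite[Proposition 7.2]{qw} have extended (a) to all $d$. In the other direction, \cite{fj} contains transitive examples with $\bd\Pi(\Sigma)<D(\Sigma)$, and Jurga \cite{jurga} found a mixing coded subshift, with $(\m,\n)=(2,12)$, for which the box dimension does not exist. These examples delay the passage from a part of $\Sigma$ with large entropy to a part with large projected entropy. That mechanism motivates the next definitions and underlies our constructions.

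For words $u_1,\dots,u_d$, let $\gap(u_d,\dots,u_1)$ be the least total length of words $v_1,\dots,v_{d-1}$ such that
\[
u_d\,v_{d-1}\,u_{d-1}\cdots v_1\,u_1\in\Sigma^*,
\]
or $\infty$ if there are none. Let $\tau(n)$ be the largest \emph{finite} value of $\gap$ on words of length at most $n$. Given ergodic measures $\mu_1,\dots,\mu_d$ on $\Sigma$, let $u_1,\dots,u_d$ be independent, with $u_i$ the first $\lfloor w_it\rfloor$ letters of a $\mu_i$-random sequence, and put $\gamma_t=\gap(u_d,\dots,u_1)$. We call $(\mu_i)$ \emph{linked} if $\gamma_t<\infty$ almost surely for every $t$, and \emph{quickly linked} if $\gamma_t/t\to0$ in probability. With the convention $\sup\emptyset=0$, define
\[
D^+(\Sigma)=\sup_{(\mu_i)\text{ linked}}\ \sum_{i=1}^d w_ih(\pi_i\mu_i),\qquad
D^-(\Sigma)=\sup_{(\mu_i)\text{ quickly linked}}\ \sum_{i=1}^d w_ih(\pi_i\mu_i).
\]

\begin{thm}\label{variational}
For every subshift $\Sigma$,
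\[
D^-(\Sigma)\leq\lbd\Pi(\Sigma)\leq\ubd\Pi(\Sigma)\leq D^+(\Sigma).
\]
If $\tau(n)=o(n)$, then the box dimension exists and equals $D^+(\Sigma)$. If $\Sigma$ is transitive, then $D^+(\Sigma)=D(\Sigma)$.
\end{thm}

The two bounds agree in both parts of Theorem \ref{fj} and in the settings of \cite{feng,qw}, see Corollary \ref{known}. For transitive subshifts, $\tau(n)=o(n)$ is a form of non-uniform specification, compare \cite{pavlov}, but the formula needs neither transitivity nor a presentation. Its hypothesis cannot be weakened to $\limsup\tau(n)/n\leq\varepsilon$ for any $\varepsilon>0$, see \S\ref{example}.

Next we drop all hypotheses. Let $\h=(h_1,\dots,h_d)\in\R^d$, $s\in\R$ and $f:[0,\infty)\to\R$. We say that $\Sigma$ \emph{realises} $(\h,s,f)$ if
\[
h(\pi_i\Sigma)=h_i\ \text{ for all }i,\qquad \hd\Pi(\Sigma)=s,\qquad \log N_{e^{-t}}(\Pi(\Sigma))=f(t)+o(t),
\]
and we write $D=\sum_iw_ih_i$. The idea of describing the whole covering function, and reading off the possible dimensions afterwards, was used by Banaji and Rutar \cite{br} for infinitely generated self-conformal sets.

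\begin{thm}\label{planar}
In the planar case, $(\h,s,f)$ is realised by a subshift if and only if
\begin{enumerate}[(i)]
\item $h_1\leq\log\m$ and
\[
\max\left\{\frac{h_1}{\log\m},\ \frac{h_2}{\log\n},\ 1+\frac{h_2-\log\n}{\log\m}\right\}\leq s\leq D=\frac{h_1}{\log \m}+\frac{h_2-h_1}{\log\n};
\]
\item $f(t)=g(t)+o(t)$ for a non-decreasing $D$-Lipschitz function $g$ with $g(0)=0$ and $g(t)\geq st$ for all $t\geq0$.
\end{enumerate}
In that case it is realised by a mixing coded subshift with $\tau(n)=O(n)$. It is realised by a minimal subshift if and only if, in addition, $h_1<\log\m$ and $1+\frac{h_2-\log\n}{\log\m}<s$.
\end{thm}

Thus sublinear gaps force a formula, while linear gaps already allow everything that any invariant set can do. Moreover, the box dimension can drop, or fail to exist, for minimal sets and for every $\n>\m\geq2$. Eliminating the entropies gives the following.

\begin{cor}\label{triples}
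There is a non-empty compact $(\times\m,\times\n)$-invariant set with Hausdorff dimension $s$, lower box dimension $\underline b$ and upper box dimension $\overline b$ if and only if
\[
0\leq s\leq\underline b\leq\overline b\leq s+\Big(1-\frac{\log\m}{\log\n}\Big)\min\{s,2-s\}.
\]
If the last inequality is strict, then the set can be taken to be minimal.
\end{cor}

The corresponding question for self-affine sets is posed in \cite[Open Problem 1.6]{banaji} and is not addressed here.

Theorem \ref{planar} comes from a classification which is valid for all $d$, although less explicit. Let $P=P(\h,s)$ be the set of $y\in\prod_j[0,\log\m_j]$ such that
\begin{equation}\label{P}
y_1+\dots+y_i\leq h_i\quad(1\leq i\leq d),\qquad\quad a_1y_1+\dots+a_dy_d\leq s.
\end{equation}
Call $(\h,s)$ \emph{admissible} if each of these $d+1$ inequalities is an equality at some point of $P$. A \emph{profile} is a measurable map $p:\R\to P$. Put
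\[
g_p(t)=\sup_{z\in\R}\ \sum_{j=1}^d\int_z^{z+a_jt}p_j(x)\,dx,
\]
and let $\F(\h,s)$ consist of the functions $\max\{st,\ \sup_{p\in\E}g_p(t)\}$, where $\E$ is any family of profiles.

\begin{thm}\label{general}
The following are equivalent.
\begin{enumerate}[(a)]
\item $(\h,s,f)$ is realised by a subshift.
\item $(\h,s,f)$ is realised by a mixing coded subshift with $\tau(n)=O(n)$.
\item $(\h,s)$ is admissible and $f(t)=g(t)+o(t)$ for some $g\in\F(\h,s)$.
\end{enumerate}
Moreover, $(\h,s,f)$ is realised by a minimal subshift if and only if $(\h/\theta,\,s/\theta,\,f(\cdot/\theta))$ satisfies these conditions for some $0<\theta<1$.
\end{thm}

One might hope for an analogue of \eqref{kp} which gives the box dimensions of every subshift, or at least of every mixing subshift, in terms of its invariant measures. Our last result rules this out.

\begin{cor}\label{noformula}
Let $(\h,s)$ be admissible. There is a family of mixing subshifts, all with the same set of invariant measures, with entropies $\h$ and Hausdorff dimension $s$, for which $(\lbd\Pi(\Sigma),\ubd\Pi(\Sigma))$ takes every value $(\underline b,\overline b)$ with $s\leq\underline b\leq\overline b\leq D$.
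\end{cor}

\section{Preliminaries}

Implicit constants may depend on the $\m_j$ and on the objects fixed in the hypotheses, but not on scales or word lengths. We write $H$ for Shannon entropy, $\zero$ for the letter $(0,\dots,0)$, and $[u]$ for the cylinder of a word $u$. The first $n$ letters of $\omega$ form the word $\omega|_n$, and the letters with positions in an interval $I$ form $\omega|_I$.

We regard $\omega$ as an array indexed by \emph{cells} $(x,j)\in\N\times\{1,\dots,d\}$. Let
\[
k_j(t)=\lfloor a_jt\rfloor,\qquad W_t=\{(x,j):1\leq x\leq k_j(t)\},
\]
and let $Q_t=Q_t(\Sigma)$ be the number of distinct restrictions to $W_t$ of elements of $\Sigma$. Each restriction specifies a closed grid box with sides comparable to $e^{-t}$. These boxes cover $\Pi(\Sigma)$, each meets $\Pi(\Sigma)$, and a set of diameter $e^{-t}$ meets boundedly many of them. Hence
\begin{equation}\label{Q}
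\log N_{e^{-t}}(\Pi(\Sigma))=\log Q_t+O(1).
\end{equation}
We use \eqref{Q} without further mention, together with the estimate $0\leq\log Q_{t'}-\log Q_t\leq d(t'-t)+O(1)$ for $t'\geq t$.

The next lemma is Misiurewicz's argument for the variational principle, see \cite[Theorem 8.6]{walters}.

\begin{lma}\label{mis}
Let $Z_r$ be random elements of $\Sigma$ with laws $\nu_r$, let $n_r\to\infty$, and suppose that $\bar\nu_r=\frac1{n_r}\sum_{x=0}^{n_r-1}\sigma^x\nu_r$ converges weakly to $\mu$. Then $\mu$ is invariant and, for each $i$,
\[
\limsup_{r\to\infty}\frac1{n_r}H(\pi_iZ_r|_{n_r})\leq h(\pi_i\mu).
\]
\end{lma}

\begin{proof}
Invariance holds because $\sigma\bar\nu_r-\bar\nu_r\to0$. Let $H_q(\nu)$ be the entropy of the first $q$ letters under $\nu$. Cut $\{1,\dots,n_r\}$ into blocks of length $q$ in each of the $q$ possible phases. By subadditivity and then concavity,
\[
q\,H(\pi_iZ_r|_{n_r})\leq\sum_{x=0}^{n_r-1}H_q(\pi_i\sigma^x\nu_r)+O(q^2)\leq n_rH_q(\pi_i\bar\nu_r)+O(q^2).
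\]
Divide by $qn_r$, let $r\to\infty$, and then let $q\to\infty$.
\end{proof}

We record two consequences. Recall that $h(\pi_i\mu)$ is the average of its values on the ergodic components of $\mu$. Taking $\pi_iZ_r|_{n_r}$ uniformly distributed on $\pi_i\Sigma_{n_r}$, we find that
\begin{equation}\label{mme}
\text{for each $i$ there is an ergodic $\mu$ on $\Sigma$ with } h(\pi_i\mu)=h(\pi_i\Sigma).
\end{equation}
Secondly, let $\Phi_n(\Sigma)$ be the maximum of $\sum_iw_iH(\pi_iZ)$ over all random words $Z\in\Sigma_n$. Then
\begin{equation}\label{Phi}
\hd\Pi(\Sigma)=\lim_{n\to\infty}\Phi_n(\Sigma)/n .
\end{equation}
Indeed, \eqref{kp} and $H_n(\pi_i\mu)\geq nh(\pi_i\mu)$ give $\Phi_n\geq n\hd\Pi(\Sigma)$, while \eqref{kp} and Lemma \ref{mis} give $\limsup\Phi_n/n\leq\hd\Pi(\Sigma)$.

\section{Invariant sets with short gaps}

Before proving Theorem \ref{variational} we record how it contains the earlier formulae, and show that its hypothesis on $\tau$ is sharp.

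\begin{cor}\label{known}
We have $D^-(\Sigma)=\bd\Pi(\Sigma)=D^+(\Sigma)$ in each of the following cases.
\begin{enumerate}[(a)]
\item $\Sigma$ is sofic. The common value is the maximum of $\sum_iw_ih(\pi_i\Sigma_{G_{c_i}})$ over all sequences $G_{c_d},\dots,G_{c_1}$ of irreducible components of a presentation, each reachable from the preceding one.
\item $\Sigma$ has weak specification, or is as in Theorem \ref{fj}(b). The common value is $D(\Sigma)$.
\end{enumerate}
\end{cor}

\subsection{Example}\label{example}

Let $\m=3$, $\n=4$ and $0<\varepsilon<1$, and let $K$ be a large integer. Put $\Omega_1=\{(1,0),(2,0)\}$ and $\Omega_2=\{(0,1),(0,2),(0,3)\}$. Let $\Sigma$ be the coded subshift generated by $\zero$ and the words
\[
\zero^{\lceil\varepsilon q\rceil+K}\,v\,\zero^{\lceil\varepsilon q\rceil+K}\qquad(q\geq1,\ v\in\Omega_1^q\cup\Omega_2^q).
\]
A \emph{run} of a word is a maximal block of non-zero letters. A word lies in $\Sigma^*$ exactly when each run is a word over $\Omega_1$ or over $\Omega_2$, and consecutive runs of lengths $q,q'$ are at least $\lceil\varepsilon q\rceil+\lceil\varepsilon q'\rceil+2K$ letters apart. So $\Sigma$ is mixing, $\tau(n)\leq2\varepsilon n+O(1)$, and $D^+(\Sigma)=D(\Sigma)\geq w_2\log3+w_1\log2$. We show that $\ubd\Pi(\Sigma)<w_2\log3+w_1\log2$.

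Let $\rho=(1+\varepsilon/2)^{-1}$ and $\kappa=(1-3^{-\rho})^{-1}$. In a word with $r\geq2$ runs, allot $\lceil\varepsilon q\rceil+K$ zeros to each run of length $q$, taken on its right, or on its left for the last run. The word is determined by its runs and by the $r+1$ numbers of unallotted zeros around them. Hence the sum of $3^{-\rho|u|}$ over all $u\in\Sigma^*$ with at least two runs is at most
\[
\kappa\sum_{r\geq2}\Big(\kappa\sum_{q\geq1}2\cdot3^{\,q-\rho((1+\varepsilon)q+K)}\Big)^r .
\]
This is finite for large $K$, since $\rho(1+\varepsilon)>1$. So $O(3^{\rho n})$ words of $\Sigma_n$ have two or more runs. The same argument with $2$ in place of $3$ shows that $O(2^{\rho n})$ words of $\pi_1\Sigma_n$ do.

Now $Q_t$ counts the pairs $(u,\pi_1v)$ with $uv\in\Sigma^*$, $|u|=k=k_2(t)$ and $|v|=l=k_1(t)-k_2(t)$. Put $\eta=\varepsilon/2$. It cannot happen that $u$ has an $\Omega_2$-run of length at least $(1-\eta)k$ and $\pi_1v$ has a run of length at least $(1-\eta)l$. Indeed, these runs would be at most $\eta(k+l)<\varepsilon(1-\eta)(k+l)$ letters apart. Therefore
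\[
Q_t=O\Big(\big(3^{\rho k}+k^23^{(1-\eta)k}+k^22^k\big)2^l+3^k\big(2^{\rho l}+l^22^{(1-\eta)l}\big)\Big),
\]
which is exponentially smaller than $3^k2^l$, as required.

\subsection{Proofs}

\begin{proof}[Proof of the lower bound in Theorem \ref{variational}]
Let $(\mu_i)$ be quickly linked, fix $\varepsilon>0$, and put $n_i=\lfloor w_it\rfloor$. Apply the Shannon--McMillan--Breiman theorem to the ergodic measures $\pi_i\mu_i$. For large $t$, with probability at least $1/2$, the random words $u_i$ satisfy $\gamma_t\leq\varepsilon t$ and
\[
(\pi_i\mu_i)[\pi_iu_i]\leq \exp\big(-n_i(h(\pi_i\mu_i)-\varepsilon)\big)\qquad\text{for all }i.
\]
By independence, $(\pi_iu_i)_{i}$ takes at least $\frac12\exp\sum_in_i(h(\pi_i\mu_i)-\varepsilon)$ values on this event. For each value choose a sequence in $\Sigma$ beginning $u_dv_{d-1}\cdots v_1u_1$ with $\sum_i|v_i|\leq\varepsilon t$. A proportion at least $(\varepsilon t+1)^{-d}$ of these sequences share the same lengths $|v_1|,\dots,|v_{d-1}|$.

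Let $t'=(1+\varepsilon\log\m_d)t$. The word $u_i$ ends at a position at most $a_it+\varepsilon t\leq a_it'$, so all the cells of $\pi_iu_i$ lie in $W_{t'}$. The selected sequences therefore have distinct restrictions to $W_{t'}$, and
\[
\log Q_{t'}\geq t\sum_iw_i(h(\pi_i\mu_i)-\varepsilon)-o(t).
\]
Let $t\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of the upper bound and the remaining claims in Theorem \ref{variational}]
Let $I_i=(k_{i+1}(t),k_i(t)]\cap\N$. This has $w_it+O(1)$ elements and is empty if $w_i=0$. The restriction of $\omega$ to $W_t$ carries the same information as $(\pi_i\omega|_{I_i})_i$. Choose one sequence in $\Sigma$ for each of the $Q_t$ restrictions.

Let $q=q(t)\to\infty$ so slowly that $(\#\Delta)^q=o(t)$. Call two chosen sequences equivalent if, for each $i$, the same words of length $q$ occur in their restrictions to $I_i$. There are at most $2^{d(\#\Delta)^q}=e^{o(t)}$ classes. Let $Z_t$ be uniformly distributed on a largest class. Then
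\[
\log Q_t-o(t)\leq H(Z_t)\leq\sum_iH(\pi_iZ_t|_{I_i}).
\]
Let $t\to\infty$ along a sequence on which $t^{-1}\log Q_t\to\ubd\Pi(\Sigma)$. We may assume that, for each $i$ with $w_i>0$, the average of the laws of $\sigma^{x-1}Z_t$ over $x\in I_i$ converges to a measure $\bar\mu_i$. Lemma \ref{mis} gives
\[
\ubd\Pi(\Sigma)\leq\sum_{i:\,w_i>0}w_ih(\pi_i\bar\mu_i).
\]
Choose an ergodic component $\mu_i$ of $\bar\mu_i$ which is carried by the support of $\bar\mu_i$ and has $h(\pi_i\mu_i)\geq h(\pi_i\bar\mu_i)$. If $w_i=0$, let $\mu_i$ be any ergodic measure.

It remains to see that $(\mu_i)$ is linked. Let $u_i$ be words with $\mu_i[u_i]>0$, empty when $w_i=0$. If $w_i>0$ then $\bar\mu_i[u_i]>0$. So, for large $t$ in our sequence, $u_i$ occurs inside $\omega|_{I_i}$ for some member $\omega$ of the class. Since eventually $|u_i|\leq q\leq\#I_i$, it then occurs there for every member. Any one member thus contains $u_d,\dots,u_1$ disjointly and in this order, so $\gap(u_d,\dots,u_1)<\infty$. This proves the upper bound.

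If $\tau(n)=o(n)$, then every linked tuple is quickly linked, so the two bounds agree. If $\Sigma$ is transitive, then every tuple is linked, and $D^+(\Sigma)=D(\Sigma)$ by \eqref{mme}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{known}]
(a) A connecting path can be replaced by a shortest path with the same endpoints, so $\tau$ is bounded. Ergodic measures on a sequence of components as in the statement are linked. By \eqref{mme}, $D^+(\Sigma)$ is therefore at least the stated maximum.

Conversely, let $(\mu_i)$ be linked, fix a generic point in the support of each $\mu_i$, and let $u_i$ be its prefix of length $\lfloor w_it\rfloor$. Some path has a label $u_dv_{d-1}\cdots v_1u_1$. A path never returns to a component which it has left. So, for large $t$ and $w_i>0$, a fixed proportion of $u_i$ is read consecutively inside one component $G_{c_i}$. Along a sequence $t\to\infty$ the $c_i$ are constant. By genericity these portions of $u_i$ eventually contain any given word of positive $\mu_i$-measure, so $\mu_i$ is carried by $\Sigma_{G_{c_i}}$. Taking $c_i=c_{i+1}$ when $w_i=0$, we obtain the reverse inequality.

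(b) Weak specification gives transitivity and bounded $\tau$. In the setting of Theorem \ref{fj}(b), the concatenations of length $n$ involve finitely many generators and can themselves be concatenated freely. Hence finite sets of generators give transitive sofic subshifts $\Sigma'\subseteq\Sigma$ with $D(\Sigma')$ arbitrarily close to $D(\Sigma)$. Finally, $D(\Sigma')=D^-(\Sigma')\leq D^-(\Sigma)\leq D^+(\Sigma)\leq D(\Sigma)$.
\end{proof}

\section{General invariant sets}

In this section we prove that (a) and (c) in Theorem \ref{general} are equivalent. The set $P$ is compact and convex, and it is \emph{downward closed}: if $0\leq y'\leq y\in P$ coordinatewise, then $y'\in P$. When $(\h,s)$ is admissible, $y^{(i)}\in P$ denotes a point with $y_1+\dots+y_i=h_i$, and $y^{(0)}\in P$ a point with $\sum_ja_jy_j=s$. We will often use the identities
\begin{equation}\label{abel}
\sum_ja_jy_j=\sum_iw_i(y_1+\dots+y_i),\qquad
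\sum_j\int_z^{z+a_jt}p_j=\sum_i\int_{z+a_{i+1}t}^{z+a_it}(p_1+\dots+p_i).
\end{equation}
For every profile, $g_p$ is non-decreasing and $d$-Lipschitz, and $g_p(t)\leq Dt$ by \eqref{abel}.

The definition of $g_p$ makes sense for any measurable $p:\R\to\prod_j[0,\log\m_j]$. For such $p$, put $\A_Lp(x)=\frac1L\int_x^{x+L}p$. This function is $O(1/L)$-Lipschitz, and it is a profile if $p$ is. Since it is an average of translates of $p$ by at most $L$,
\begin{equation}\label{average}
g_{\A_Lp}\leq g_p\qquad\text{and}\qquad\int_I\A_Lp=\int_Ip+O(L)\quad\text{for every bounded interval }I.
\end{equation}

\subsection{From subshifts to profiles}

The idea is to distribute $\log Q_r$ over the cells of $W_r$ so that no set of cells receives more than its own entropy. The chain rule does this; it is Edmonds' greedy algorithm \cite{edmonds} applied to entropy. The parameter $\theta$ below is needed only for minimal subshifts, and $\theta=1$ is always allowed.

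\begin{prop}\label{necessary}
Let $\Sigma$ realise $(\h,s,f)$. Let $0<\theta\leq1$ be such that, for each $j$, the subshift formed by the $j$th coordinates of $\Sigma$ has entropy at most $\theta\log\m_j$. Then $(\h/\theta,s/\theta,f(\cdot/\theta))$ satisfies condition (c) of Theorem \ref{general}.
\end{prop}

\begin{proof}
Let $P_\theta=\theta P(\h/\theta,s/\theta)$, which is the set of $y\in\prod_j[0,\theta\log\m_j]$ satisfying \eqref{P}. For an invariant measure $\mu$, put $y_j=h(\pi_j\mu)-h(\pi_{j-1}\mu)$, with $h(\pi_0\mu)=0$. Then $y\in P_\theta$, by subadditivity of entropy, \eqref{kp} and \eqref{abel}. By \eqref{mme} and \eqref{kp}, each inequality in \eqref{P} is an equality for a suitable $\mu$. Hence $(\h/\theta,s/\theta)$ is admissible.

Fix $r\in\N$. Let $Z$ be a random element of $\Sigma$ whose restriction to $W_r$ is uniformly distributed over the $Q_r$ possibilities. Order the cells of $W_r$ in any way and put
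\[
\eta(c)=H\big(Z_c\mid Z_{c'}:c'\in W_r,\ c'<c\big)\qquad(c\in W_r).
\]
Set $\eta=0$ on the rest of $\mathbb Z\times\{1,\dots,d\}$. Since conditioning reduces entropy, the chain rule gives
\begin{equation}\label{greedy}
\sum_{c\in W_r}\eta(c)=\log Q_r,\qquad\quad \sum_{c\in S}\eta(c)\leq H\big(Z_c:c\in S\cap W_r\big)\quad\text{for every set }S.
\end{equation}
Define $p_j(x)=\eta(\lceil x\rceil,j)\in[0,\log \m_j]$. Let $S$ be the translate of $W_t$ by an integer $z$. If $z\geq0$, then $Z$ has at most $Q_t$ possible restrictions to $S$, by shift invariance. If $z<0$, then $S\cap W_r\subseteq W_t$. In both cases $\sum_S\eta\leq\log Q_t$. Therefore, with a constant independent of $r$,
\begin{equation}\label{dominated}
g_p(t)\leq\log Q_t+O(1)\quad\text{for all }t,\qquad\quad g_p(r)\geq\log Q_r .
\end{equation}

We next modify $p$ so that it takes values in $P_\theta$. Let $L=\lceil\sqrt r\,\rceil$. Let $I$ be any set of $L$ consecutive integers, and choose a set $I'\supseteq I\cap\N$ of $L$ consecutive positive integers. Put $y_j=\frac1L\sum_{x\in I}\eta(x,j)$. By \eqref{greedy}, $y_1+\dots+y_i\leq\frac1LH(\pi_iZ|_{I'})$. Using \eqref{abel} and \eqref{Phi}, we get
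\[
y_1+\dots+y_i\leq\frac{\log\#\pi_i\Sigma_L}{L}=h_i+o(1),\qquad\sum_ja_jy_j\leq\frac{\Phi_L(\Sigma)}L=s+o(1)
\]
as $r\to\infty$, uniformly in $I$. Applying \eqref{greedy} to $I\times\{j\}$ gives $y_j\leq\theta\log\m_j+o(1)$ in the same way. These bounds hold for $\A_Lp$ at the integers, and hence everywhere, because $\A_Lp$ is affine between consecutive integers. All their coefficients and right-hand sides are non-negative. So there are $\varepsilon_r\to0$ such that
\[
p^r_j=\max\{\A_Lp_j-\varepsilon_r,\,0\}
\]
defines a map $p^r:\R\to P_\theta$. By \eqref{average} and \eqref{dominated}, $g_{p^r}(t)\leq\log Q_t+O(1)$ for all $r$ and $t$, and $g_{p^r}(r)\geq\log Q_r-o(r)$.

Since $\hd\leq\lbd$, we have $st\leq\log Q_t+o(t)$. It follows that $g(t)=\max\{st,\sup_rg_{p^r}(t)\}$ equals $f(t)+o(t)$. Finally, $x\mapsto\theta^{-1}p^r(x/\theta)$ is a profile for $(\h/\theta,s/\theta)$, and its associated function is $g_{p^r}(t/\theta)$. Hence $g(\cdot/\theta)\in\F(\h/\theta,s/\theta)$.
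\end{proof}

\subsection{From profiles to subshifts}

\begin{prop}\label{sufficient}
Let $(\h,s)$ be admissible and $f\in\F(\h,s)$. Then $(\h,s,f)$ is realised by a subshift $X$ with the following properties: $\zero^\infty\in X$; $\pi_iX$ is a single point whenever $h_i=0$; and the set of invariant measures of $X$ depends only on $(\h,s)$.
\end{prop}

\begin{proof}
\emph{Step 1: profiles with few jumps.} The constant profile $y^{(0)}$ has associated function $st$. So for each $r\in\N$ there is, after a translation, a profile $p$ with $g_p\leq f$ and $\sum_j\int_0^{a_jr}p_j\geq f(r)-1$. Divide $\R$ into intervals of length $\lfloor r^{1/4}\rfloor$ with integer endpoints. On each interval which meets $[0,a_1r]$, let $p^r$ be the coordinatewise infimum of $\A_{\sqrt r}\,p$ over that interval. Elsewhere let $p^r=0$.

Then $p^r$ is a profile, since $P$ is downward closed. By \eqref{average} and the Lipschitz bound for $\A_{\sqrt r}\,p$, we have $g_{p^r}\leq f$ and $g_{p^r}(r)\geq f(r)-O(r^{3/4})$. Let $\E$ consist of all integer translates of all the $p^r$, together with all constant profiles. For the latter, $g_p(t)\leq st\leq f(t)$. As $f$ is Lipschitz,
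\begin{equation}\label{supE}
\sup_{p\in\E}\ \sum_j\int_0^{k_j(t)}p_j=f(t)+o(t).
\end{equation}
Each $p^r$ has finitely many jumps, and their spacing tends to infinity with $r$. Hence the number of jumps in an interval of length $n$ is $o(n)$, uniformly over $\E$.

\emph{Step 2: masks.} For $p\in\E$ and $b\in\R^d$, the associated \emph{mask} is the set of cells $(x,j)$ such that
\[
\Big\lfloor b_j+a_j\int_0^xp_j\Big\rfloor>\Big\lfloor b_j+a_j\int_0^{x-1}p_j\Big\rfloor .
\]
Let $X$ be the closure of the set of sequences which vanish outside some mask. The shift of a mask is a mask, so $X$ is a subshift, and it contains $\zero^\infty$. If $h_i=0$, then no mask has a cell in the first $i$ rows, so $\pi_iX$ is a point. Since $0\leq a_jp_j\leq1$, a mask contains $a_j\int_0^kp_j+O(1)$ of the first $k$ cells in row $j$. The number of ways to fill these cells with digits is thus
\begin{equation}\label{fill}
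\exp\Big(\int_0^kp_j+O(1)\Big).
\end{equation}

Let $M_n$ be the number of restrictions of masks to the first $n$ positions. We claim that $M_n=e^{o(n)}$. On a stretch of length $\ell$ where $p$ is constant, each row of the mask is determined by a sequence $(\lfloor b+cx\rfloor)_{x=0}^\ell$ with $(b,c)\in[0,1]^2$. As in \cite{bp}, this sequence is constant on each face, of any dimension, of the arrangement of the $O(\ell^2)$ lines $b+cx=x'$, where $0\leq x,x'\leq\ell+1$ are integers. So there are at most $C\ell^4$ possibilities, for an absolute constant $C$. By the inequality of arithmetic and geometric means, the profiles with $J$ constant stretches in $[0,n]$ contribute at most $\binom n{J-1}(C(n/J)^4)^{dJ}$ restrictions. Since $J=o(n)$, the claim follows.

\emph{Step 3: counting.} By \eqref{supE}, \eqref{fill} and the claim, $\log Q_t(X)=f(t)+o(t)$. Likewise
\[
\log\#\pi_iX_n=\sup_{p\in\E}\int_0^n(p_1+\dots+p_i)+o(n)=nh_i+o(n),
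\]
the supremum being attained by the constant profile $y^{(i)}$. If a random word $Z$ of length $n$ vanishes outside a fixed mask, then \eqref{fill} and \eqref{abel} give
\[
\sum_iw_iH(\pi_iZ)\leq\int_0^n\sum_ja_jp_j+O(1)\leq sn+O(1).
\]
Equality holds up to $O(1)$ for the uniform filling of a mask of $y^{(0)}$. For a general random word in $X_n$, conditioning on a choice of mask lowers each entropy by at most $\log M_n$. So $\Phi_n(X)=sn+o(n)$, and $\hd\Pi(X)=s$ by \eqref{Phi}.

\emph{Step 4: invariant measures.} Let $Y\subseteq X$ be the subshift built in the same way from the constant profiles alone. It depends only on $(\h,s)$. In a sequence which vanishes outside a mask of $p$, a word $u\notin Y^*$ can occur only across a jump of $p$. So $u$ occurs $o(n)$ times in a word of $X_n$, uniformly, and $\mu[u]=0$ for every invariant measure $\mu$ on $X$. Hence $X$ and $Y$ have the same invariant measures.
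\end{proof}

\section{Coded and minimal subshifts}

We now improve the dynamics of $X$ while keeping control of its size. A \emph{template} is a finite or infinite word $B$ over $\Delta\cup\{*\}$, and the letters $*$ are its \emph{holes}. We write $B[\omega]$ for the result of putting the successive letters of $\omega$ into the holes. Given a subshift $X$, let
\[
\V=\{\zero^kv\zero^l:\ k,l\geq0,\ v\in X^*\}.
\]
This set is closed under taking subwords and under adding zeros at either end.

\begin{lma}\label{templates}
Let $X$ realise $(\h,s,f)$, let $0<\theta\leq1$, and let $\Sigma$ be a subshift with the following properties.
\begin{enumerate}[(i)]
\item There is an infinite template $B$, with at least $\theta k$ holes among its first $k$ letters for every $k$, such that $B[\omega]\in\Sigma$ for all $\omega\in X$.
\item There are sets $\mathcal T_n$ of $e^{o(n)}$ templates of length $n$ such that every word of $\Sigma_n$, outside an exceptional set $\mathcal S_n$, equals $B'[\omega]$ for some $B'\in\mathcal T_n$ and $\omega\in X$. Uniformly in $B'\in\mathcal T_n$ and $k\leq n$, there are at most $\theta k+o(n)$ holes among the first $k$ letters of $B'$.
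\item $\#\pi_i\mathcal S_n\leq e^{\theta h_in}$ for all $i$, and $\#\mathcal S_n\leq\m_1^{\theta sn}$.
\end{enumerate}
Then $\Sigma$ realises $(\theta\h,\theta s,f(\theta\,\cdot))$.
\end{lma}

\begin{proof}
By (i), the first $k$ digits in row $j$ of $B[\omega]$ determine the first $\lfloor\theta k\rfloor$ digits in row $j$ of $\omega$. Hence
\[
\#\pi_i\Sigma_n\geq\#\pi_iX_{\lfloor\theta n\rfloor},\qquad Q_t(\Sigma)\geq Q_{\theta t-O(1)}(X),\qquad\Phi_n(\Sigma)\geq\Phi_{\lfloor\theta n\rfloor}(X).
\]
For a fixed $B'\in\mathcal T_n$, the first $k$ digits in row $j$ of $B'[\omega]$ are determined by the first $\theta k+o(n)$ digits in row $j$ of $\omega$. So, for some $n'=\theta n+o(n)$ and $t'=\theta t+o(t)$,
\begin{align*}
\#\pi_i\Sigma_n&\leq e^{o(n)}\,\#\pi_iX_{n'}+\#\pi_i\mathcal S_n,\\
Q_t(\Sigma)&\leq e^{o(t)}\,Q_{t'}(X)+\#\mathcal S_{k_1(t)},\\
\Phi_n(\Sigma)&\leq\max\{\Phi_{n'}(X),\ a_1\log\#\mathcal S_n\}+o(n).
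\end{align*}
For the last line we conditioned on the template, or on the word being exceptional, and used $\sum_iw_i=a_1$. By (iii), the three exceptional terms are at most $e^{\theta h_in}$, $e^{\theta st}$ and $\theta sn$ respectively. Since $\theta st\leq f(\theta t)+o(t)$, the upper and lower bounds match, and \eqref{Phi} completes the proof.
\end{proof}

\subsection{Mixing subshifts}

\begin{prop}\label{mixing}
Let $X$ be given by Proposition \ref{sufficient}. Then $(\h,s,f)$ is realised by
\begin{enumerate}[(a)]
\item a mixing coded subshift with $\tau(n)=O(n)$;
\item a mixing subshift with the same invariant measures as $X$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $\Sigma$ will contain $X$, so Lemma \ref{templates}(i) holds with $\theta=1$. The words of length $n$ in $\V$ come from the $O(n^2)$ templates $\zero^k*^{n-k-l}\zero^l$.

(a) Let $K$ be a large integer. Let $\Sigma$ be generated by $\zero$ and the words $\zero^{K|v|}v\zero^{K|v|}$, where $v\in X^*$ is non-empty. We call $v$ the \emph{core} of its generator. Consider a subword $u$, of length $n$, of a concatenation of generators. If $u$ meets at most one core, then $u\in\V$. Otherwise, for each core $v$ which it meets, $u$ contains one of the two adjoining blocks $\zero^{K|v|}$ in full. These cores then have total length at most $n/K$.

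We may therefore take $\mathcal S_n$ to be the set of words in $\Sigma_n$ with at most $n/K$ non-zero letters. The usual binomial estimate gives $\#\mathcal S_n\leq e^{\varepsilon_Kn}$, where $\varepsilon_K\to0$ as $K\to\infty$. If $h_i=0$, then $\#\pi_i\mathcal S_n=1$. If $s=0$, then $P=\{0\}$, so $h_d=0$ and $\#\mathcal S_n=1$. Hence Lemma \ref{templates} applies for large $K$.

In each of the two cases above, $u$ becomes a concatenation of generators after adding $O(n)$ letters at each end. In the first case we only add zeros. In the second we complete the outermost cores and then add zeros. Since $\zero$ is a generator, it follows that $\Sigma$ is mixing and $\tau(n)=O(n)$.

(b) Let $\Sigma$ consist of the sequences each of whose subwords $u$ either lies in $\V$ or has at most $\sqrt{|u|}$ non-zero letters. There are $e^{o(n)}$ words of length $n$ of the second kind. Regarding them as templates without holes, we can apply Lemma \ref{templates} with $\mathcal S_n=\emptyset$. If $u,u'\in\Sigma^*$ and $N\geq(|u|+|u'|)^2$, then $u\zero^Nu'\zero^\infty\in\Sigma$, so $\Sigma$ is mixing.

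Let $\mu$ be an ergodic measure on $\Sigma$ other than the point mass at $\zero^\infty\in X$. A typical sequence has a positive density of non-zero letters, so all its long prefixes lie in $\V$. Deleting its initial zeros then leaves a point of $X$. By invariance, $\mu(X)=1$.
\end{proof}

\subsection{Minimal subshifts}

The next construction fills the holes of a periodic pattern in stages, in the manner of Williams' Toeplitz flows \cite{williams}.

\begin{prop}\label{minimal}
If $X$ realises $(\h,s,f)$ and $0<\theta<1$, then some minimal subshift realises $(\theta\h,\theta s,f(\theta\,\cdot))$.
\end{prop}

\begin{proof}
Let $\theta_0=1$. Inductively, let $q_r\geq4$ be the least integer such that $\theta_{r+1}:=\theta_r(1-3/q_r)>\theta$. Then $\theta_r\downarrow\theta$, since a larger limit would make $(q_r)$ bounded and force $\theta_r\to0$. Choose $\omega^0,\omega^1,\ldots\in X$ so that every point of $X$ is a subsequential limit. Define $B_0=*$ and
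\[
U_r=B_r[\zero^\infty],\qquad C_r=B_r[\omega^r],\qquad B_{r+1}=B_r^{\,q_r-3}\,U_r\,C_r\,U_r .
\]
Then $B_r$ has length $\ell_r=q_0\cdots q_{r-1}$ and has $\theta_r\ell_r$ holes. It is a prefix of $B_{r+1}$, so the $B_r$ converge to an infinite template $B$. Let $\Sigma$ be the orbit closure of $\xi=B[\zero^\infty]$. For each $r$, the sequence $\xi$ is a concatenation of fillings of $B_{r+1}$, each ending in the prefix $U_r$ of $\xi$. So every prefix of $\xi$ recurs with bounded gaps, and $\Sigma$ is minimal. We check the hypotheses of Lemma \ref{templates} with $\mathcal S_n=\emptyset$.

(i) A prefix of $B_{r+1}$ either is a prefix of $B_r^{\,q_r-3}$ or contains all the holes of $B_{r+1}$. By induction, the first $k$ letters of $B_r$ include at least $\theta_rk\geq\theta k$ holes. Each $C_r$ occurs in $\xi$, and $C_r\to B[\omega]$ along any subsequence on which $\omega^r\to\omega$. So $B[\omega]\in\Sigma$ for all $\omega\in X$.

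(ii) Call a word \emph{$r$-good} if it is obtained by filling the holes of $B_rB_r$ with a word of $\V$. Cut an $(r+1)$-good word into blocks of length $\ell_r$. Two consecutive blocks come from one of
\[
B_rB_r,\qquad B_rU_r,\qquad U_rC_r,\qquad C_rU_r,\qquad U_rB_r,
\]
and in each case they form an $r$-good word. So every subword of length at most $\ell_r$ of an $(r+1)$-good word is a subword of an $r$-good word.

Let $n\geq2$, and let $R$ satisfy $\ell_{R-1}<n\leq\ell_R$. Each $u\in\Sigma_n$ is a subword of the $r$-good word $U_rU_r$ for large $r$, and hence of an $R$-good word. We may thus take $\mathcal T_n$ to consist of the subwords of $B_RB_R$ of length $n$, with some initial holes and some final holes replaced by $\zero$. At most $\ell_{R-1}$ distinct subwords avoid the blocks $U_{R-1}C_{R-1}U_{R-1}$, and at most $3\ell_{R-1}+n$ meet them. So $\#\mathcal T_n=O(n^3)$.

For each $r\leq R$, the holes of $B_RB_R$ lie in an $\ell_r$-periodic set of density $\theta_r$. Any $k\leq n$ consecutive letters therefore include at most
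\[
\theta k+\min_{r\leq R}\big((\theta_r-\theta)n+\ell_r\big)=\theta k+o(n)
\]
holes, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Proposition \ref{necessary} with $\theta=1$ shows that (a) implies (c). Propositions \ref{sufficient} and \ref{mixing}(a) show that (c) implies (b), which trivially implies (a). The condition for minimal subshifts is sufficient by Proposition \ref{minimal}. Conversely, if $\Sigma$ is minimal, then its $j$th coordinates form a minimal, and hence proper, subshift of the full shift on $\m_j$ symbols. This has entropy less than $\log\m_j$, so Proposition \ref{necessary} applies with some $\theta<1$.
\end{proof}

\section{Planar sets and attainable dimensions}

\begin{proof}[Proof of Theorem \ref{planar}]
We make the conditions of Theorem \ref{general} explicit.

\emph{Admissibility is equivalent to (i).} Suppose that $(\h,s)$ is admissible. The point $y^{(1)}$ gives $h_1\leq\log\m$ and $a_1h_1\leq s$, and $y^{(0)}$ gives $s\leq D$ by \eqref{abel}. The first coordinate of $y^{(2)}$ is at least $\max\{0,h_2-\log\n\}$, so
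\[
s\geq a_2h_2+w_1\max\{0,h_2-\log\n\}=\max\Big\{\frac{h_2}{\log\n},\ 1+\frac{h_2-\log\n}{\log\m}\Big\}.
\]
Conversely, assume (i). Comparing each of the three terms in the maximum with $D$ gives $0\leq h_1\leq h_2\leq h_1+\log\n$. We can then take
\[
y^{(1)}=(h_1,0),\quad y^{(2)}=\big(\max\{0,h_2-\log\n\},\,\min\{h_2,\log\n\}\big),\quad y^{(0)}=\frac sD\,(h_1,\,h_2-h_1),
\]
with $y^{(0)}=0$ if $D=0$.

\emph{$\F(\h,s)$ is the set of functions $g$ in (ii).} Substituting $c=z+a_2t$ in \eqref{abel} gives
\begin{equation}\label{cut}
g_p(t)=\sup_{c\in\R}\Big(\int_{c-w_2t}^c(p_1+p_2)+\int_c^{c+w_1t}p_1\Big).
\end{equation}
For fixed $c$ the bracket vanishes at $t=0$, is non-decreasing, and has Lipschitz constant at most $w_2h_2+w_1h_1=D$. These properties pass to suprema, so every member of $\F(\h,s)$ is as in (ii).

Conversely, let $g$ be as in (ii). If $h_1=0$, then $s=D$ and $g(t)=st$, so assume $h_1>0$. It suffices to find, for each $t_0>0$, a profile with $g_p\leq g$ and $g_p(t_0)=g(t_0)$. Let $\beta=(Dt_0-g(t_0))/h_1$. Since $a_2h_2t_0\leq st_0\leq g(t_0)\leq Dt_0$, we have $0\leq\beta\leq w_1t_0$. Put
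\[
p=y^{(2)}\ \text{ on }(0,a_2t_0],\qquad p=y^{(1)}=(h_1,0)\ \text{ on }(a_2t_0+\beta,\ a_1t_0],\qquad p=0\ \text{ elsewhere}.
\]
Then $\int_\R(p_1+p_2)=Dt_0-h_1\beta=g(t_0)$, and the bracket in \eqref{cut} takes this value when $t=t_0$ and $c=a_2t_0$. Hence $g_p(t)=g(t_0)\leq g(t)$ for $t\geq t_0$.

Now let $t<t_0$, and consider the interval $J=[c-w_2t,c+w_1t]$. If $J$ contains $[a_2t_0,a_2t_0+\beta]$, then, as $h_2\geq h_1$, the bracket is at most
\[
Dt-h_1\beta=g(t_0)-D(t_0-t)\leq g(t).
\]
Otherwise $J$ meets at most one of the two intervals on which $p\neq0$. Then $p$ is bounded on $J$ by a single point of $P$, and the bracket is at most $st\leq g(t)$. So $g_p\leq g$.

\emph{Minimal subshifts.} Replacing $(\h,s,f)$ by $(\h/\theta,s/\theta,f(\cdot/\theta))$ does not affect (ii). It changes only two of the inequalities in (i), which become
\[
h_1\leq\theta\log\m\qquad\text{and}\qquad h_2-s\log\m\leq\theta(\log\n-\log\m).
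\]
These hold for some $0<\theta<1$ exactly when both are strict at $\theta=1$.
\end{proof}

\begin{lma}\label{oscillate}
For any $d$, let $(\h,s)$ be admissible and $s\leq\underline b\leq\overline b\leq D$. Then some $f\in\F(\h,s)$ has $\liminf_{t\to\infty}f(t)/t=\underline b$ and $\limsup_{t\to\infty}f(t)/t=\overline b$.
\end{lma}

\begin{proof}
If $s=0$ then $D=0$, so assume $s>0$. Let $p$ equal $y^{(i)}$ on $(a_{i+1},a_i]$ for $1\leq i\leq d$, and $0$ elsewhere. By \eqref{abel}, $g_p(t)\leq Dt$, with equality at $t=1$. For $0\leq c\leq1$ and $\lambda>0$, the profile $c\,p(\cdot/\lambda)$ has associated function $c\lambda g_p(t/\lambda)$. Taking $c=\underline b/D$ and all $\lambda$ shows that $t\mapsto\underline b\,t$ belongs to $\F(\h,s)$.

The profile $p^q=(\overline b/D)\A_{1/q}\,p$ is Lipschitz and compactly supported. So $g_{p^q}$ is bounded and $g_{p^q}(t)\leq st+O(qt^2)$. Also, by \eqref{average}, $g_{p^q}(t)\leq\overline b\,t$ and $g_{p^q}(1)\to\overline b$ as $q\to\infty$. Write $G_q(t)=\lambda_qg_{p^q}(t/\lambda_q)$. Starting from $t_1=1$, choose $\lambda_q>2t_q$ and then $t_{q+1}>\lambda_q$ so large that
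\[
G_q(t)\leq(s+1/q)t\ \text{ for }t\leq t_q,\qquad G_q(t)\leq st\ \text{ for }t\geq t_{q+1}.
\]
Then $f(t)=\max\{\underline b\,t,\sup_qG_q(t)\}$ belongs to $\F(\h,s)$ and lies between $\underline b\,t$ and $\overline b\,t$. Moreover $f(t_q)/t_q\to\underline b$ and $f(\lambda_q)/\lambda_q\to\overline b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{noformula}]
Apply Propositions \ref{sufficient} and \ref{mixing}(b) to the functions given by Lemma \ref{oscillate}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{triples}]
Both sides of the asserted equivalence imply $0\leq s\leq2$, so fix such an $s$. Apart from $s\leq D$, condition (i) of Theorem \ref{planar} says that
\[
h_1\leq\min\{s,1\}\log\m\qquad\text{and}\qquad h_2\leq\min\{s\log\n,\ \log\n+(s-1)\log\m\}.
\]
The quantity $D=w_1h_1+w_2h_2$ is largest when both are equalities, and then
\[
D=s+\Big(1-\frac{\log\m}{\log\n}\Big)\min\{s,2-s\}\geq s.
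\]
Necessity now follows from $\ubd\Pi(\Sigma)\leq D(\Sigma)$. Sufficiency follows from Theorem \ref{general} and Lemma \ref{oscillate} with these values of $h_1$ and $h_2$. If $\overline b$ is strictly less than this value of $D$, we can lower $h_1$ and $h_2$ slightly while keeping $\overline b\leq D$. The two strict inequalities in Theorem \ref{planar} then hold, and the image of the resulting minimal subshift is a minimal set for $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{banaji} A. Banaji, \emph{Self-affine sets with distinct lower and upper box dimensions}, arXiv:2612.11237.

\bibitem{br} A. Banaji and A. Rutar, \emph{Lower box dimension of infinitely generated self-conformal sets}, arXiv:2406.12821.

\bibitem{bedford} T. Bedford, \emph{Crinkly curves, Markov partitions and dimension}, PhD thesis, University of Warwick, 1984.

\bibitem{bp} J. Berstel and M. Pocchiola, \emph{A geometric proof of the enumeration formula for Sturmian words}, Internat. J. Algebra Comput. \textbf{3} (1993), 349--355.

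\bibitem{edmonds} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem{feng} Z. Feng, \emph{On the coincidence of the Hausdorff and box dimensions for some affine-invariant sets}, arXiv:2405.03213.

\bibitem{fj} J. M. Fraser and N. Jurga, \emph{Box dimensions of $(\times m,\times n)$-invariant sets}, arXiv:2009.04208. Theorem numbers refer to the version of September 2020.

\bibitem{jurga} N. Jurga, \emph{Nonexistence of the box dimension for dynamically invariant sets}, Anal. PDE \textbf{16} (2023), 2385--2399.

\bibitem{kp} R. Kenyon and Y. Peres, \emph{Hausdorff dimensions of sofic affine-invariant sets}, Israel J. Math. \textbf{94} (1996), 157--178.

\bibitem{kp-measures} R. Kenyon and Y. Peres, \emph{Measures of full dimension on affine-invariant sets}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 307--323.

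\bibitem{mcmullen} C. McMullen, \emph{The Hausdorff dimension of general Sierpi\'nski carpets}, Nagoya Math. J. \textbf{96} (1984), 1--9.

\bibitem{pavlov} R. Pavlov, \emph{On intrinsic ergodicity and weakenings of the specification property}, arXiv:1411.2077.

\bibitem{qw} H. Qiu and Q. Wang, \emph{Critical Hausdorff measure for higher-dimensional Bedford-McMullen subshifts}, arXiv:2609.29642.

\bibitem{walters} P. Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem{williams} S. Williams, \emph{Toeplitz minimal flows which are not uniquely ergodic}, Z. Wahrsch. Verw. Gebiete \textbf{67} (1984), 95--107.

\end{thebibliography}

\end{document}
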